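\documentclass[twoside,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tabularx}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\setlist{noitemsep,topsep=3pt}

\newcommand{\Hc}{\mathcal{H}}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\newcommand{\HC}{\textup{\textsc{HypConnectivity}}}
\newcommand{\PAFP}{\textup{\textsc{PAFP}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\title{$q$-linear connectivity in hypergraphs of rank $k$:\\ a linear-time algorithm and a complete dichotomy}
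\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A path in a hypergraph is \emph{$q$-linear} if consecutive edges share between $1$ and $q$ vertices and all other pairs of edges are disjoint. Galliot, Gravier and Sivignon computed the $(k-2)$-linear connected component of a vertex, in a hypergraph of rank $k$ with $m$ edges, in $O(m^2k)$ time. They suggested that this bound might be optimal and asked about the other values of $q$. We answer both questions. For $q\geq k-2$, the component can be computed in time linear in the size of the hypergraph, and the same computation finds shortest $q$-linear paths to all of its vertices. With positive weights on the edges, the running time is that of Dijkstra's algorithm with Fibonacci heaps. For every $1\leq q\leq k-3$, deciding whether two vertices are joined by a $q$-linear path is NP-complete. As a consequence of the algorithm, the ``Paths Avoiding Forbidden Pairs'' problem is tractable on all bicolored line graphs associated with $q=k-2$, even when no underlying hypergraph is known.
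\end{abstract}

\section*{Introduction}

Connectivity in a hypergraph is as easy as in a graph when consecutive edges of a path may overlap freely. Bounding the overlaps changes the problem, because two paths with a common end can no longer always be combined into one. The best-known example is that of \emph{linear} (or \emph{loose}) paths, in which consecutive edges share exactly one vertex. In hypergraphs of rank 3, they are central to the conjecture of Rahman and Watson on unordered 3-CNF games \cite{RW20} and to the polynomial-time solution of the Maker-Breaker game \cite{GGS22}.

\medskip
Galliot, Gravier and Sivignon \cite{GGS23} introduced \emph{$q$-linear paths}, whose consecutive edges share at most $q$ vertices, and studied the case $q=k-2$ in hypergraphs of rank $k$. They proved that the vertices reachable from a given vertex induce an \emph{archipelago}, a structure made of \emph{islands} that can only be accessed through their \emph{entries}, and they computed it in $O(m^2k)$ time, where $m$ is the number of edges. Their conclusion suggests that this running time might be optimal, and leaves open all values $q\leq k-3$, starting with linear paths in 4-uniform hypergraphs. We know of no later progress on either question. Brinkmann and Srivastav \cite{BS26} recently named path detection as one cause of the high running time of the algorithm of \cite{GGS22}, and avoided it in the case of linear hypergraphs.

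\medskip
Our first main result is a deterministic algorithm that computes the $(k-2)$-linear connected component of a vertex, with its islands and entries, in time linear in the size of the input. Without isolated vertices, this is $O(mk)$. The algorithm also solves a problem that is not considered in \cite{GGS23}: it finds \emph{shortest} $(k-2)$-linear paths to all vertices of the component. Positive weights on the edges cost an additional $O(n\log n)$ time, where $n$ is the number of vertices. Our second main result is that this range of $q$ cannot be extended unless $\mathrm{P}=\mathrm{NP}$: the connectivity problem is NP-complete for all $1\leq q\leq k-3$.

The algorithm has a consequence for the ``Paths Avoiding Forbidden Pairs'' problem (\PAFP). It is shown in \cite{GGS23} that \PAFP{} is tractable on the bicolored line graph of a hypergraph, provided that such a hypergraph can be reconstructed in polynomial time. This is a serious restriction, as the corresponding recognition problem is NP-complete already for $k=3$. We remove it.

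\medskip
Islands, entries, and the merging of islands along a tree come from \cite{GGS23}. We organize these operations as a primal-dual search, modelled on Edmonds' weighted blossom algorithm \cite{Edm65}. Searches of this kind are known for shortest paths in skew-symmetric graphs \cite{GK96} and in group-labeled graphs \cite{IY22}, and our rule for labelling entries is the analogue of the relation between levels and tenacity in \cite{MV80}. The data structures are those developed for graph matching \cite{GT85,FT87,Gab17,Gab18}. The point specific to our problem is that an edge can conflict with other edges through any of its subsets of size $k-1$. We show that it suffices to enforce the conflicts arising from one family of pairwise disjoint subsets, which the search discovers as it runs. The hardness proof is short, and adapts the classical reduction for \PAFP{} \cite{GMO76}, in its version with disjoint pairs (see \cite{Kov13}).

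\medskip
Section~\ref{sec:paths} contains the definitions and deals with the case $q\leq k-3$. Section~\ref{sec:search} describes the search and shows that its labels are lower bounds on distances. Section~\ref{sec:main} shows that these bounds are attained and establishes the running time. Section~\ref{sec:pafp} is devoted to \PAFP. We close with some remaining questions.

\section{$q$-linear paths}\label{sec:paths}

\subsection{Paths and walks}

Throughout, $\Hc$ is a hypergraph with $n$ vertices and $m$ edges. Its \emph{rank} is the largest size of an edge, and its \emph{size} is $N=n+\sum_{e\in E(\Hc)}|e|$. Every edge has a weight $w(e)>0$, which is $1$ in the unweighted case. We identify a vertex $v$ with the set $\{v\}$.

\begin{definition}[\cite{GGS23}]
Let $q\geq1$. A sequence $(e_1,\dots,e_L)$ of distinct edges is a \emph{$q$-linear path} if $1\leq|e_i\cap e_{i+1}|\leq q$ for all $i<L$ and non-consecutive edges are disjoint. For disjoint vertex sets $X$ and $Y$, the path goes \emph{from $X$ to $Y$} if $e_1$ is its only edge that meets $X$ and $e_L$ is its only edge that meets $Y$. When $X$ and $Y$ intersect, the empty sequence is the path from $X$ to $Y$.
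\end{definition}

\begin{definition}
A \emph{walk} is a sequence $W=(v_0,e_1,v_1,\dots,e_L,v_L)$ with $v_{i-1},v_i\in e_i$ for all $i$, where repetitions are allowed. The vertices $v_i$ are its \emph{stops}, and its weight is $w(W)=\sum_i w(e_i)$. It goes from $X$ to $Y$ if $v_0\in X$ and $v_L\in Y$. In this case, a \emph{shortcut} of $W$ is a walk from $X$ to $Y$ whose edges form a proper subsequence of $(e_1,\dots,e_L)$.
\end{definition}

We write $\oplus$ for concatenation and $\rev{W}$ for the reverse of $W$. A path from $X$ to $Y$ becomes a walk once stops are chosen, and its weight is the weight of that walk. The converse direction is as follows.

\begin{lemma}\label{lem:shortcut}
Let $W$ be a walk from $X$ to $Y$ with no shortcut. Then consecutive stops of $W$ are distinct. If moreover consecutive edges of $W$ share at most $q$ vertices, then its edges form a $q$-linear path from $X$ to $Y$.
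\end{lemma}

\begin{proof}
At least one edge can be deleted if two consecutive stops or two consecutive edges are equal, if two non-consecutive edges intersect, if an edge other than the first meets $X$, or if an edge other than the last meets $Y$. If $X$ and $Y$ intersect, all edges can be deleted.
\end{proof}

\subsection{Description of the problem}

The \emph{$q$-linear connected component} $LCC^{\,q}_{\Hc}(x)$ is the set of vertices $y$ such that $\Hc$ contains a $q$-linear path from $x$ to $y$. The \emph{$q$-linear distance} from $x$ to $y$ is the least weight of such a path. The decision problem posed in \cite{GGS23} is the following.

\medskip
\noindent\begin{tabularx}{\textwidth}{|lX|}
\hline
\multicolumn{2}{|l|}{$\HC_{k,q}$}\\ \hline
Input: & a $k$-uniform hypergraph $\Hc$ and vertices $x\neq y$.\\
Question: & does $y$ belong to $LCC^{\,q}_{\Hc}(x)$?\\ \hline
\end{tabularx}
\medskip

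Hypergraphs are given by their incidence lists. Running times refer to the usual random-access machine with words of $\Theta(\log N)$ bits. Real weights are only added, subtracted, halved and compared, at unit cost.

\subsection{The case $q\leq k-3$}

If $k\geq q+3$, an edge can share $q+1$ vertices with another edge and still have two vertices left to connect it to the rest of a path. This is enough to encode forbidden pairs.

\begin{theorem}\label{thm:hard}
For all $1\leq q\leq k-3$, $\HC_{k,q}$ is NP-complete, even if every vertex lies in at most two edges. Under the Exponential Time Hypothesis, it cannot be solved in time $2^{o(m)}$.
\end{theorem}

\begin{proof}
Membership in NP is clear. Consider a 3-CNF formula with $r\geq 1$ variables and $s\geq1$ clauses. We first build a graph $\Gamma$ from gadgets, each consisting of two \emph{poles} joined by internally disjoint paths called \emph{branches}. Each occurrence $o$ of a literal in a clause gives two nodes $o'$ and $o''$, which we call \emph{partners}.
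\begin{itemize}
\item The gadget of a variable $z$ has two branches, one for each truth value. The interior of a branch consists of a dummy node and of the nodes $o'$ for all occurrences $o$ of the literal of $z$ that this value makes false.
\item The gadget of a clause has one branch for each occurrence $o$ in that clause. Its only interior node is $o''$.
\end{itemize}
Arrange the gadgets in a row, variables first, and join the second pole of each gadget to the first pole of the next. Let $\alpha$ and $\omega$ be the first and last poles of the row. A path from $\alpha$ to $\omega$ amounts to the choice of one branch per gadget, and it is always induced. It contains no two partners if and only if the chosen truth values satisfy the chosen literal of every clause.

All degrees in $\Gamma$ are at most $4$, and those of $\alpha$ and $\omega$ are at most $3$. Partners have degree $2$ and are not adjacent. For each node $p$, form a set $e_p$ that contains the edges of $\Gamma$ incident to $p$. If $p$ has a partner, add $q+1$ new elements shared with that partner only. Finally, add private elements until $|e_p|=k$. This is possible since $k\geq q+3\geq4$, and there are private elements $x\in e_\alpha$ and $y\in e_\omega$. Let $\Hc$ be the hypergraph whose edges are the sets $e_p$. All its degrees are at most $2$.

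Two sets $e_p$ and $e_{p'}$ share one vertex if $p$ and $p'$ are adjacent, $q+1$ vertices if they are partners, and none otherwise. So the $q$-linear paths from $x$ to $y$ correspond to the induced paths of $\Gamma$ from $\alpha$ to $\omega$ that contain no two partners. One exists if and only if the formula is satisfiable. Moreover $m=O(r+s)$, and the Exponential Time Hypothesis excludes a $2^{o(r+s)}$ algorithm for 3-SAT \cite{IPZ01}.
\end{proof}

The last assertion is tight, since one can try all $2^m$ sets of edges. From now on, $q=k-2$.

\section{A weighted search for $(k-2)$-linear paths}\label{sec:search}

In this section and the next, $k\geq3$ and $\Hc$ has rank at most $k$. We look for paths starting from a nonempty set $S$ of vertices. The main case is $S=\{x^*\}$, but larger sets will be needed in Section~\ref{sec:pafp}.

\subsection{Principle}

Run Dijkstra's algorithm from $S$, giving each vertex $v$ a label $\lambda(v)$. Suppose that, at distance $\beta$, an edge brings a set $F$ of $k-1$ new vertices at once. The paths found to $F$ end with an edge containing $F$, so they cannot be continued by another such edge. As in \cite{GGS23}, we make $F$ the entry of a new island, and we put these edges on hold.

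A second route to $F$ may appear later. It goes from $S$ to a vertex $a$ in another part of the search, crosses an edge $e$ to a vertex $b$, and then follows backwards the path that led from $F$ to $b$. Its weight is $\lambda(a)+w(e)+\lambda(b)-\beta$. We therefore process such connections in increasing order of $\lambda(a)+w(e)+\lambda(b)$, as is done for blossoms in weighted matching. Each of them merges some islands and gives their entries a label of their own, which releases the edges on hold.

\subsection{Definitions}

\subsubsection{States}

The search maintains the following data.
\begin{itemize}
\item A \emph{clock} $\tau$.
\item A set $R\supseteq S$ of \emph{reached} vertices, partitioned into \emph{islands}. We order $R$ by \emph{age}: vertices reached at earlier steps are older, and ties within a step are broken once and for all.
\item A family of pairwise disjoint subsets of $R\setminus S$ of size $k-1$, called \emph{entries}. Each entry $F$ lies in one island and is either \emph{closed} or \emph{open}. It has a \emph{birth date} $\beta(F)$ and a \emph{parent edge} $c(F)$, made of $F$ and one more reached vertex.
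\item A \emph{label} $\lambda(X)$ for each $X$ that is a reached vertex or an open entry.
\end{itemize}
We write $I(X)$ for the island containing $X$. The islands form a rooted tree. The root contains $S$ and no closed entry. Every other island contains exactly one closed entry $F$, and its parent is the island of the vertex $c(F)\setminus F$. An island counts as one of its own ancestors. (Our closed entries are the entries of \cite{GGS23}; see Proposition~\ref{prop:islands}.)

An edge is \emph{special} if it contains an entry, and \emph{ordinary} otherwise. Since $2(k-1)>k$, a special edge contains exactly one entry. It has at most one other vertex.

\begin{definition}
The \emph{ports} of an ordinary edge are its reached vertices. The ports of a special edge $e$ with entry $F$ are $F$, if it is open, and the vertex of $e\setminus F$, if it exists and is reached.
\end{definition}

New entries will always consist of previously unreached vertices. Hence a port of $e$ remains a port of $e$, and an ordinary edge with two reached vertices remains ordinary. We list the ports of each edge in order of appearance, which for an ordinary edge is the order of age.

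\subsubsection{Events}

\begin{definition}
Let $e$ be an edge with at least one port, and let $X$ be its first port.
\begin{itemize}
\item If $e\not\subseteq R$, a \emph{growth} is available at $e$. Its port is $X$ and its \emph{date} is $\lambda(X)+w(e)$.
\item If $e$ has a port outside $I(X)$, and $Y$ is the first such port, a \emph{merge} is available at $e$. Its ports are $X$ and $Y$, and its date is $\frac12\big(\lambda(X)+\lambda(Y)+w(e)\big)$.
\end{itemize}
Growths and merges are called \emph{events}.
\end{definition}

\begin{algorithm}[H]
\caption{\textsc{Search}$(\Hc,w,S)$}\label{algo}
\begin{algorithmic}[1]
\State $\tau\gets0$; $R\gets S$, forming a single island; $\lambda(v)\gets0$ for all $v\in S$
\While{some event is available}
  \State choose an event of smallest date, preferring merges to growths in case of a tie
  \State move $\tau$ to the date of this event
  \If{it is a growth at $e$ with port $X$}
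    \State $B\gets e\setminus R$; $R\gets R\cup B$; $\lambda(v)\gets\tau$ for all $v\in B$
    \If{$|B|=k-1$}
      \State make $B$ a closed entry and a new island, with $c(B)=e$ and $\beta(B)=\tau$
    \Else
      \State add $B$ to $I(X)$
    \EndIf
  \Else{} (it is a merge with ports $X$ and $Y$)
    \For{each island on the tree path from $I(X)$ to $I(Y)$, except the highest}
      \State open its closed entry $F$, and set $\lambda(F)\gets2\tau-\beta(F)$
    \EndFor
    \State unite all the islands of this path into one
  \EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

A growth either enlarges an island or adds a leaf to the tree, and a merge contracts a path of the tree. Thus the description of a state given above remains valid. There are at most $\min(m,n)$ growths and every merge opens an entry, so the search ends after at most $2\min(m,n)$ steps.

\subsection{Properties}

We view each step as having two phases. First the clock moves continuously while everything else is fixed. Then the event is executed while the clock is fixed.

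\begin{notation}
For $v\in e$, define
\[
\pi(v,e)=\begin{cases}
0 & \text{if $v\notin R$,}\\
\beta(F)-\tau & \text{if $v\in F\subseteq e$ for a closed entry $F$,}\\
\tau-\lambda(X) & \text{if $v$ belongs to a port $X$ of $e$.}
\end{cases}
\]
Exactly one case applies. Let $\sigma(v,e)\in\{0,-1,1\}$ be the corresponding slope with respect to $\tau$. Two vertices are \emph{separated} if no island contains both.
\end{notation}

\begin{lemma}\label{lem:potential}
The following hold throughout the search.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Executing an event changes no value $\pi(v,e)$.
\item The clock never decreases. In particular, labels of vertices are nondecreasing from the oldest to the youngest.
\item If $a,b\in e$ are separated and $\sigma(a,e)+\sigma(b,e)>0$, then an event is available at $e$.
\item If $a,b\in e$ are separated, then $\pi(a,e)+\pi(b,e)\leq w(e)$.
\end{enumerate}
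\end{lemma}

\begin{proof}
A newly reached vertex has value $0$ before and after the growth. When an entry $F$ is opened, we have $\beta(F)-\tau=\tau-\lambda(F)$. No other value is affected by an event, which proves (i).

We prove the rest by induction on the steps. Initially all values are $0$. Suppose that (ii) and (iv) hold up to the beginning of some step.

Consider an event available at $e$. Take $a$ in its port $X$, and take $b\in e\setminus R$ for a growth or $b\in Y$ for a merge. These vertices are separated, and $\pi(a,e)+\pi(b,e)$ is an increasing function of $\tau$ that equals $w(e)$ at the date of the event. By (iv), this date is not in the past, so (ii) is preserved.

Now let $a,b\in e$ be as in (iii). Up to symmetry, $a$ belongs to a port $X'$ of $e$, and there are two cases.
\begin{itemize}
\item The vertex $b$ is unreached. Then a growth is available at $e$, and its port $X$ satisfies $\lambda(X)\leq\lambda(X')$.
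\item The vertex $b$ belongs to a port $Y'$ in another island. Then a merge is available at $e$, and its ports satisfy $\lambda(X)+\lambda(Y)\leq\lambda(X')+\lambda(Y')$.
\end{itemize}
For a special edge, these inequalities are equalities. For an ordinary edge, they follow from (ii), because $X$ is the oldest port and one of $X',Y'$ lies outside $I(X)$. This proves (iii). It also shows that the date of the event is no later than the time at which $\pi(a,e)+\pi(b,e)$ would reach $w(e)$. Hence (iv) is preserved while the clock moves. It is preserved by the event because of (i), since no new pair becomes separated.
\end{proof}

\begin{lemma}\label{lem:growth}
When a growth at $e$ with port $X$ is executed, all previously reached vertices of $e$ lie in $I(X)$.
\end{lemma}

\begin{proof}
This is clear if $e$ is special. If $e$ is ordinary and has a reached vertex outside $I(X)$, then a merge is available at $e$. Its date is at most $\frac12(\lambda(X)+\tau+w(e))=\tau$, so the growth would not have been chosen.
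\end{proof}

We now compare the labels with the weights of walks. In the next definition, ``entry'' refers to any entry created during the whole run.

\begin{definition}
Let $X$ be a vertex or an entry. An \emph{$X$-walk} is a walk $(v_0,e_1,\dots,e_L,v_L)$ from $S$ to $X$ such that:
\begin{itemize}
\item every entry is contained in $e_i$ for at most one index $i$;
\item if $X$ is an entry, no $e_i$ contains $X$.
\end{itemize}
\end{definition}

Every $(k-2)$-linear path from $S$ to a vertex $v$ gives a $v$-walk. Every shortcut of an $X$-walk is an $X$-walk.

\begin{proposition}\label{prop:lower}
If $W$ is an $X$-walk, then $X$ receives a label and $w(W)\geq\lambda(X)$.
\end{proposition}

\begin{proof}
Write $W=(v_0,e_1,\dots,e_L,v_L)$. Let the \emph{load} $\ell_i$ be $\pi(v_{i-1},e_i)+\pi(v_i,e_i)$ as long as $v_{i-1}$ and $v_i$ are separated, and let it keep its last value afterwards. If they are never separated, set $\ell_i=0$. By Lemma~\ref{lem:potential}, the total load $\ell=\sum_i\ell_i$ starts at $0$, is not changed by events, and never exceeds $w(W)$. When the clock moves, $\ell$ varies at the rate
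\[
\Sigma=\sum_{i\,:\,v_{i-1},v_i\text{ separated}}\big(\sigma(v_{i-1},e_i)+\sigma(v_i,e_i)\big).
\]

Unreached stops contribute nothing to $\Sigma$. Group the other stops into maximal blocks $v_i,\dots,v_j$ of consecutive stops lying in the same island $I$. Such a block contributes $\sigma(v_i,e_i)$ if $i>0$, and $\sigma(v_j,e_{j+1})$ if $j<L$. Each of these terms is $1$ or $-1$, and it can be $-1$ only if its edge contains the closed entry of $I$. By definition of an $X$-walk, this happens for at most one of the two terms. So a block with $0<i\leq j<L$ has a nonnegative contribution. The first block lies in the root, which has no closed entry, so it contributes $1$ unless it contains $v_L$. We obtain two estimates.
\begin{itemize}
\item As long as $v_L$ is unreached, $\Sigma\geq1$.
\item As long as $X$ is a closed entry, $\Sigma\geq2$. Indeed, the last block then lies in $I(X)$, which is not the root, and it contributes $1$ because no edge of $W$ contains $X$.
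\end{itemize}
By Lemma~\ref{lem:potential}(iii), the search does not stop while $\Sigma>0$. Therefore $v_L$ is eventually reached, and at that moment $\ell\geq\lambda(v_L)$. This concludes if $X$ is a vertex. If $X$ is an entry, then $\lambda(v_L)=\beta(X)$, and $X$ is eventually opened, at some date $\tau$. At that moment $\ell\geq\beta(X)+2(\tau-\beta(X))=\lambda(X)$.
\end{proof}

\section{$(k-2)$-linear components and distances: structure and computation}\label{sec:main}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $k\geq3$, let $\Hc$ be a hypergraph of rank at most $k$, and let $x^*\in V(\Hc)$. The component $LCC^{\,k-2}_{\Hc}(x^*)$ and the $(k-2)$-linear distances from $x^*$ to all of its vertices can be computed deterministically:
\begin{itemize}
\item in $O(N)$ time for unit weights;
\item in $O(N+n\log n)$ time for arbitrary positive weights.
\end{itemize}
The implied constants do not depend on $k$. After this computation, a shortest $(k-2)$-linear path from $x^*$ to any other vertex of the component can be listed in time proportional to its number of edges. If $\Hc$ is $k$-uniform, the computation also gives the islands and entries of the archipelago $\Hc[LCC^{\,k-2}_{\Hc}(x^*)]$.
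\end{theorem}

\begin{corollary}\label{cor:dichotomy}
Let $k\geq2$ and $q\geq1$. The problem $\HC_{k,q}$ is solvable in linear time if $q\geq k-2$, and is NP-complete otherwise.
\end{corollary}

\subsection{The key intermediate result}

The correctness of the search rests on the following converse of Proposition~\ref{prop:lower}.

\begin{theorem}\label{thm:key}
For every labelled vertex or entry $X$, there is an $X$-walk $P(X)$ of weight $\lambda(X)$ whose edges form a $(k-2)$-linear path from $S$ to $X$.
\end{theorem}

\subsubsection{Construction of the walks}

We define $P(X)$ at the step where $X$ receives its label. For $v\in S$, let $P(v)=(v)$. After a growth at $e$ with port $X$, set
\begin{equation}\label{eq:growth}
P(v)=P(X)\oplus(e,v)\qquad\text{for every newly reached vertex $v$.}
\end{equation}
Now let $F$ be an entry opened by a merge at $e$. Before the merge, $I(F)$ is an ancestor of the island of exactly one of the two ports. Call this port $Y$ and the other one $X$, regardless of their order in $e$. Set
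\begin{equation}\label{eq:merge}
P(F)=P(X)\oplus(e)\oplus\rev{P(Y)_F},
\end{equation}
where $P(Y)_F$ is the part of $P(Y)$ that starts at the stop following $c(F)$. Part (b) of the next lemma shows that this is well defined.

\begin{lemma}\label{lem:walks}
After each step, every labelled vertex or entry $Z$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $P(Z)$ is a $Z$-walk of weight $\lambda(Z)$, and it has no shortcut.
\item Let $I_0,\dots,I_r$ be the path of the current tree from the root to $I(Z)$, and let $F_j$ be the closed entry of $I_j$ for $j\geq1$. The stops of $P(Z)$ lie first in $I_0$, then in $I_1$, and so on up to $I_r$. The walk passes from $I_{j-1}$ to $I_j$ through $c(F_j)$, arriving at a vertex of $F_j$, and its weight up to that stop is $\beta(F_j)$.
\end{enumerate}
Moreover, just before a merge, no island contains stops of both pieces $P(X)$ and $P(Y)_F$ of \eqref{eq:merge}.
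\end{lemma}

\begin{proof}
We use induction on the steps. Since weights are positive, Proposition~\ref{prop:lower} shows that a $Z$-walk of weight $\lambda(Z)$ has no shortcut, so that part of (a) needs no further check. By Lemma~\ref{lem:shortcut}, consecutive stops of the walks built so far are distinct. As an edge has at most one vertex outside an entry that it contains, we get:
\begin{equation}\tag{$*$}\label{eq:star}
\text{if an edge of $P(Z)$ contains an entry, one of its two stops lies in that entry.}
\end{equation}
In particular, since all stops are reached, these edges contain no entry that is yet to be created.

\medskip
\emph{Growth.} The walk \eqref{eq:growth} has weight $\lambda(X)+w(e)=\lambda(v)$. Suppose that $e$ contains an entry $F$. As $e\subseteq R$ after this step, either $F$ is created at this step or it existed already, in which case $F=X$. In both cases, no edge of $P(X)$ contains $F$. So $P(v)$ is a $v$-walk. Property (b) is unaffected for the older walks. It holds for $P(v)$, because $v$ either joins $I(X)$ or lies in a new child of $I(X)$ with parent edge $e$ and birth date $\lambda(v)$.

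\medskip
\emph{Merge.} We first refer to the islands before the merge. By (b), the stops of $P(X)$ lie in ancestors of $I(X)$, and those of $P(Y)_F$ lie in descendants of $I(F)$. Since $I(F)$ is not an ancestor of $I(X)$, no island contains stops of both pieces. Also by (b), the walk \eqref{eq:merge} ends in $F$ and has weight
\[
\lambda(X)+w(e)+\lambda(Y)-\beta(F)=2\tau-\beta(F)=\lambda(F).
\]

Each entry lies in one island, so by \eqref{eq:star} it cannot be contained in edges of both pieces. Suppose that $e$ contains an entry. This entry exists already, since $e$ has two reached vertices, and so it is one of the ports $X$ and $Y$. By (a), no edge of the piece ending at this port contains it. By \eqref{eq:star}, no edge of the other piece does. Hence every entry is contained in at most one edge of $P(F)$.

The entry $F$ itself is contained in no edge of $P(X)$, by \eqref{eq:star}. It is contained in no edge of $P(Y)_F$, because it is contained in the earlier edge $c(F)$ of $P(Y)$. It is not contained in $e$, because it is closed and thus not a port. This proves (a).

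The united islands form a connected part of the tree. A path from the root either misses this part or meets it in a segment that starts at its highest island. So (b) is preserved for the older walks. It holds for $P(F)$ because it holds for $P(X)$, and all the stops of $P(Y)_F$ lie in the united island.
\end{proof}

\subsubsection{Linearity of the walks}

So far, we have only excluded intersections of size $k-1$ that are entries. The choice of the ports by age excludes the others.

\begin{proof}[Proof of Theorem~\ref{thm:key}]
By Lemmas~\ref{lem:shortcut} and~\ref{lem:walks}, it remains to show that consecutive edges of each walk share at most $k-2$ vertices. We again use induction on the steps. In a walk \eqref{eq:growth} or \eqref{eq:merge}, each new pair of consecutive edges consists of $e$ and the last edge $f$ of $P(Z)$, where $Z$ is a port of the event. Suppose that $|e\cap f|\geq k-1$ for such a pair.

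\medskip
\emph{Case 1: $Z$ is an entry.} Then $e=Z\cup\{u\}$, and the two stops of $e$ in the new walk are $u$ and a vertex of $Z\cap f$. Since $P(Z)$ is a $Z$-walk, $f$ does not contain $Z$. Therefore $u\in f$. Both stops of $e$ thus belong to $f$, and deleting $e$ gives a shortcut. This contradicts Lemma~\ref{lem:walks}(a).

\medskip
\emph{Case 2: $Z$ is a vertex $v$.} Then $f$ is the edge of the growth that reached $v$. Let $B$ be the set of vertices reached by that growth. We claim that no vertex of $e\cap f$ is older than $v$.

If the current event is a growth, this holds because $v$ is the oldest vertex of $e$. Suppose that it is a merge, and let $I'$ be the island of the other port just before the merge. Whether $e$ is ordinary or special, $v$ is the oldest vertex of $e$ outside $I'$. By Lemma~\ref{lem:growth}, $f$ is contained in the union of the islands of its two stops. These stops belong to one piece of \eqref{eq:merge}, whereas $I'$ contains a stop of the other piece. By the last assertion of Lemma~\ref{lem:walks}, $f$ is disjoint from $I'$. The claim follows.

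All vertices of $f\setminus B$ are older than $v$, so $e\cap f\subseteq B$. Since $|B|\leq k-1$, we get $e\cap f=B$ and $|B|=k-1$. Thus $B$ is an entry with $v\in B\subseteq e$. But then $v$ is not a port of $e$, a contradiction.
\end{proof}

\subsubsection{The final islands}

We recall the terminology of \cite{GGS23} for $k$-uniform hypergraphs. For sets $X,Y$ of size between $1$ and $k-1$ with $|X\cap Y|\leq k-2$, a $(k-2)$-linear path from $X$ to $Y$ is \emph{$(X,Y)$-extendable} if none of its edges has $k-1$ vertices in $X$ or $k-1$ vertices in $Y$. A subhypergraph is an \emph{island with entry $\varepsilon$} if it contains $\varepsilon$ and an $(\varepsilon,X)$-extendable path for every set $X$ of its vertices with $1\leq|X|\leq k-1$ and $|X\cap\varepsilon|\leq k-2$. An \emph{$x^*$-archipelago} consists of disjoint islands, one with entry $\{x^*\}$ and the others with entries of size $k-1$, together with \emph{crossing edges}. A crossing edge is made of the entry of an island and one vertex of another. Every island must be accessible from the first by following crossing edges towards their entries. It is proved in \cite{GGS23} that this decomposition of an archipelago is unique.

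\begin{proposition}\label{prop:islands}
Suppose that $\Hc$ is $k$-uniform and $S=\{x^*\}$. At the end of the search, the subhypergraphs induced by the islands, with $\{x^*\}$ and the closed entries as their entries, form the decomposition of $\Hc[R]$ as an $x^*$-archipelago.
\end{proposition}

\begin{proof}
No event is available, so an edge that meets $R$ and contains no closed entry lies inside one island. Hence the edges of $\Hc[R]$ that meet two islands are crossing edges. The parent edges make every island accessible.

Let $I$ be an island, let $\varepsilon$ be its closed entry (or $\{x^*\}$ for the root), and let $X\subseteq I$ be as in the definition above. If $X$ meets $\varepsilon$, the empty path is suitable. Otherwise, let $Z=X$ if $X$ is an entry, which is then open, and let $Z$ be the oldest vertex of $X$ if not. Let $Q=P(Z)_\varepsilon$, or $Q=P(Z)$ if $I$ is the root. All stops of $Q$ lie in $I$. By \eqref{eq:star}, the only closed entry that an edge of $Q$ could contain is that of $I$, and this is excluded as $c(\varepsilon)$ precedes $Q$ in $P(Z)$. So all edges of $Q$ lie in $I$. Since $P(Z)$ is a path, only the first edge of $Q$ meets $\varepsilon$, and it does so in at most $k-2$ vertices.

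If $X$ is an entry, Theorem~\ref{thm:key} now shows that $Q$ is $(\varepsilon,X)$-extendable. Suppose that it is not an entry. All vertices of $X$ have label at least $\lambda(Z)$, so by Proposition~\ref{prop:lower} only the last edge $f$ of $Q$ meets $X$. This is the edge whose growth reached $Z$. If $|f\cap X|=k-1$, then by the choice of $Z$ all of $X$ was reached by that growth, and $X$ would be an entry. So $Q$ is $(\varepsilon,X)$-extendable.
\end{proof}

\subsubsection{Time complexity}

We use three known data structures. The first two concern a rooted tree that grows by addition of leaves, up to $O(n)$ nodes. Its nodes are partitioned into \emph{classes}. A new node is a class by itself, and a \emph{link} unites a class with the class of the parent of its highest node.
\begin{enumerate}[label=(D\arabic*)]
\item The leaf additions, the links, and $M$ queries for the highest node in the class of a given node take $O(M+n)$ time in total \cite{GT85}.
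\item Suppose that $M$ arcs with real costs are also inserted online, each joining a node to a proper ancestor, and that we ask $O(n)$ times for a cheapest arc whose ends lie in different classes. This takes $O(M+n\log n)$ time in total \cite[Section~3]{Gab18}. The same bound holds for $M$ nearest common ancestor queries in the growing tree \cite{Gab17}.
\item A Fibonacci heap performs $n$ insertions and deletions, together with $M$ key decreases and minimum queries, in $O(M+n\log n)$ time \cite{FT87}.
\end{enumerate}

\paragraph{Ports.} When a set $B$ is reached, we scan the edges incident to its vertices and count how many vertices of $B$ each of them contains. If $B$ is an entry, this identifies the edges containing $B$. We record them with $B$, and scan each of them once to find its remaining vertex. We then update the lists of ports. When an entry is opened, it is appended to the lists of its recorded edges. All of this takes $O(N)$ time over the whole run, as does the computation of the sets $e\setminus R$ for the growths.

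\paragraph{Islands.} We maintain a tree $T$ with a root $\rho$ and one node $h(F)$ for each entry $F$. Set $h(v)=\rho$ for $v\in S$. Consider a growth with port $X$ that reaches $B$. If $B$ is an entry, add the leaf $h(B)$ below $h(X)$ and set $h(v)=h(B)$ for $v\in B$. Otherwise, set $h(v)=h(X)$ for $v\in B$. Opening $F$ is a link at $h(F)$. The classes then correspond to the islands, and the highest node of a class is $\rho$ or represents its closed entry.

To execute a merge, repeat the following while the classes of $h(X)$ and $h(Y)$ differ. Take the one whose highest node was created later, open the corresponding entry, and link. That class cannot be an ancestor of the other, so exactly the required entries are opened. We also learn on which side each of them lies, as needed in \eqref{eq:merge}. This costs $O(1)$ operations (D1) per opened entry.

\paragraph{Candidates.} When an edge $e\not\subseteq R$ gets its first port $X$, we create a \emph{growth candidate} with key $\lambda(X)+w(e)$. It is \emph{live} as long as $e\not\subseteq R$. For each further port $Y$ of any edge $e$ with first port $X$, we create a \emph{merge candidate} with key $\frac12(\lambda(X)+\lambda(Y)+w(e))$. It is live as long as $I(X)\neq I(Y)$. There are $O(N)$ candidates, and a dead candidate never becomes live again.

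The live growth candidates are exactly the available growths. A merge is available at $e$ if and only if $e$ has a live merge candidate, and its date is the least key of such a candidate. To find the second port of that merge, we advance a pointer along the list of ports of $e$, past those lying in $I(X)$. The pointer never needs to move back, so this costs $O(N)$ queries (D1) in total. It remains to find, at each step, a live candidate of least key, with priority to merges.

\paragraph{Unit weights.} By Theorem~\ref{thm:key}, all labels are integers between $0$ and $m$. So all keys are multiples of $\frac12$ between $0$ and $m+1$. We use one bucket per value, with separate lists for merges and growths, and we insert only candidates that are live. Their keys are at least $\tau$ by Lemma~\ref{lem:potential}(ii), so the buckets are scanned once, in increasing order. Each inspection of a candidate either finds it dead and discards it, or leads to the execution of an event. The total time is $O(N)$.

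\paragraph{Arbitrary weights.} We keep the unreached vertices in a heap (D3). The key of a vertex is the least key of a growth candidate whose edge contains it, or $+\infty$ if there is none, and we store this edge with the vertex. Creating a growth candidate at $e$ causes at most $|e|$ key decreases, and the minimum of the heap gives an earliest growth.

For a merge candidate with ports $X$ and $Y$, let $z$ be the nearest common ancestor of $h(X)$ and $h(Y)$ in $T$. We insert into (D2) the arcs from $h(X)$ to $z$ and from $h(Y)$ to $z$, omitting loops, with the key as their cost. Classes are connected in $T$, so the candidate is live if and only if one of these arcs joins two different classes. One query per step therefore gives an earliest merge. There are $O(n)$ steps, so the total time is $O(N+n\log n)$.

\paragraph{Listing a path.} With each label, we store the edge and the ports used in \eqref{eq:growth} or \eqref{eq:merge}. Write $P(Z)_\rho=P(Z)$. Suppose that $A=\rho$, or that $A$ is at some time the closed entry of an ancestor of $I(Z)$. The walk $P(Z)_A$ has no edge if $Z$ is a vertex of $S$ or of $A$. Otherwise, Lemma~\ref{lem:walks}(b) gives
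\[
P(v)_A=P(X)_A\oplus(e,v)\qquad\text{or}\qquad P(F)_A=P(X)_A\oplus(e)\oplus\rev{P(Y)_F},
\]
according to whether $Z$ is a vertex $v$ or an entry $F$. The terms on the right again satisfy the assumption. We evaluate these formulas recursively, with a flag for the direction. Every call that does not stop at once outputs one edge and makes at most two calls. The time is thus proportional to the number of edges listed.

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{algo} with $S=\{x^*\}$. By Proposition~\ref{prop:lower}, every vertex $v$ of $LCC^{\,k-2}_{\Hc}(x^*)$ is reached, and its $(k-2)$-linear distance from $x^*$ is at least $\lambda(v)$. By Theorem~\ref{thm:key}, every reached vertex $v$ belongs to the component, and $P(v)$ is a path of weight $\lambda(v)$. So $R$ is the component and $\lambda$ gives the distances. The decomposition is given by Proposition~\ref{prop:islands}, and the time bounds have just been established.
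\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
If $q\geq k-2$, the input has rank at most $q+2$, and we apply Theorem~\ref{thm:main} with $q+2$ in place of $k$. Otherwise, Theorem~\ref{thm:hard} applies.
\end{proof}

\section{Consequence for {\normalfont\textsc{PAFP}}}\label{sec:pafp}

\subsection{Bicolored line graphs}

A graph is \emph{bicolored} if each of its edges is blue or red. We call its vertices \emph{nodes}, and we use the formulation of \PAFP{} from \cite{GGS23}.

\medskip
\noindent\begin{tabularx}{\textwidth}{|lX|}
\hline
\multicolumn{2}{|l|}{\PAFP}\\ \hline
Input: & a bicolored graph $G$ and nodes $s\neq t$.\\
Question: & does $G$ have an induced path from $s$ to $t$ with only blue edges?\\ \hline
\end{tabularx}
\medskip

The \emph{bicolored line graph} $\varphi_{k,q}(\Hc)$ of a $k$-uniform hypergraph $\Hc$ has the edges of $\Hc$ as nodes. Two of them are joined in blue if they share between $1$ and $q$ vertices, and in red if they share more. Its blue induced paths are the $q$-linear paths of $\Hc$. The proof of Theorem~\ref{thm:hard} shows that \PAFP{} is NP-complete on the image of $\varphi_{k,q}$ when $q\leq k-3$. For $q=k-2$, tractability is proved in \cite{GGS23} under the assumption that a preimage can be computed in polynomial time. This assumption is unnecessary.

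\begin{theorem}\label{thm:pafp}
There is a polynomial-time algorithm which, given any instance $(G,s,t)$ of \PAFP, returns either a blue induced path from $s$ to $t$ or the answer ``none''. If $G$ lies in the image of $\varphi_{k,k-2}$ for some $k\geq3$, then the answer is correct, and the path returned has the least possible number of nodes. The algorithm is given neither $k$ nor a preimage of $G$.
\end{theorem}

\subsection{Running the search without the hypergraph}

The idea is to choose weights for which optimal paths are unique, and to try all combinations of the forms \eqref{eq:growth} and \eqref{eq:merge}. Each walk $P(X)$ turns out to be optimal for a condition that can be read in $G$ alone. Once found, it is therefore never discarded.

\begin{proof}[Proof of Theorem~\ref{thm:pafp}]
If $s$ and $t$ are joined in red, answer ``none''. Otherwise, delete all red neighbours of $s$ and of $t$. They lie on no solution, and the image of $\varphi_{k,k-2}$ is closed under deleting nodes. Number the remaining nodes from $1$ to $m$, and give node $i$ the weight $2^{m+1}+2^i$. Distinct sets of nodes have distinct weights, and a set with fewer nodes is lighter. An induced path starting at $s$ is determined by its set of nodes, so no two such paths have the same weight.

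Say that a blue induced path \emph{fits} a pair of nodes $(p,f)$ if it goes from $s$ to $p$ and none of its nodes other than $p$ is equal to $f$ or joined to $f$ in red. Every blue induced path from $s$ to $p$ fits $(p,p)$. We keep a table which holds, for each pair, the lightest fitting path found so far. Initially, the only path found is $(s)$. In one \emph{round}, we form all sequences
\[
P\oplus(e)\oplus\rev{Q'},
\]
where $P$ and $Q$ are in the table, $e$ is a node, and $Q'$ is a possibly empty final segment of $Q$. We then update the table with those sequences that are blue induced paths. After $2m+1$ rounds, we return the path stored for $(t,t)$, or ``none'' if there is no such path. A round forms $O(m^6)$ sequences and the weights have $O(m)$ bits, so this takes polynomial time. Any path returned is a solution.

\medskip
Suppose now that $G=\varphi_{k,k-2}(\Hc)$. For the analysis only, run Algorithm~\ref{algo} on $\Hc$ with these weights and with $S=s$. For each labelled $X$, let $\widehat P(X)$ consist of $s$ followed by the edges of $P(X)$. The walk $P(X)$ does not use $s$, as it has no shortcut. Only its first edge meets $s$, and $s$ has no red neighbour. So $\widehat P(X)$ is a blue induced path of weight $w(s)+\lambda(X)$. We claim that it is the lightest path fitting some pair. This is trivial if $X$ is a vertex of $S$. Otherwise, let $p$ be the last edge of $P(X)$.
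\begin{itemize}
\item If $X$ is a vertex $v$, take the pair $(p,p)$. Removing $s$ from a fitting path gives a $v$-walk, whose weight is at least $\lambda(v)$ by Proposition~\ref{prop:lower}.
\item If $X$ is an entry $F$, take the pair $(p,c(F))$. The nodes of $\widehat P(F)$ other than $p$ are disjoint from $F$, so they share at most one vertex with $c(F)$. Hence $\widehat P(F)$ fits. In any fitting path, no node other than $p$ contains $F$, since such a node would be $c(F)$ or a red neighbour of $c(F)$. The node $p$ meets $F$ without containing it. So removing $s$ gives an $F$-walk, whose weight is at least $\lambda(F)$.
\end{itemize}
This proves the claim. Consequently, once $\widehat P(X)$ has been formed, it stays in the table. By \eqref{eq:growth}, \eqref{eq:merge} and induction on $i$, the table contains after $i$ rounds all the paths $\widehat P(X)$ such that $X$ is labelled in the first $i$ steps. After $2m$ rounds, it contains them all.

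Finally, suppose that a solution exists. The interior of any solution gives a $v$-walk for some $v\in t$, so $t$ has a labelled vertex. Choose $v\in t$ with the least label. By Proposition~\ref{prop:lower}, every solution has weight at least $w(s)+\lambda(v)+w(t)$. By the same proposition and the choice of $v$, the path $\widehat P(v)$ does not use $t$, and only its last node meets $t$. As $t$ has no red neighbour, $\widehat P(v)\oplus(t)$ is a solution of exactly that weight. It is formed in the last round at the latest, and it is the path returned.
\end{proof}

\section*{Conclusion and perspectives}

The complexity of $q$-linear connectivity in hypergraphs of rank $k$ is now known for all $k$ and $q$: it is linear if $q\geq k-2$, even for shortest paths, and NP-complete otherwise. In particular, unless $\mathrm{P}=\mathrm{NP}$, the extension of archipelagos to $q=k-c$ proposed in \cite{GGS23} cannot give a polynomial-time algorithm for any $c\geq3$. Our linear bound relies on the random-access model only through (D1) and the use of arrays. With the standard union-find structure instead of (D1), the running time for unit weights increases by an inverse-Ackermann factor.

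\medskip
Some questions remain. The algorithm of Theorem~\ref{thm:pafp} is polynomial but slow, and it would be interesting to make it nearly linear in the size of $G$. Since it never uses the hypergraph, it may also be correct on a larger class of bicolored graphs, defined by local conditions that are easy to test. Finally, Theorem~\ref{thm:main} provides a linear-time replacement for the connectivity subroutine of \cite{GGS22}. That algorithm still enumerates the first rounds of the Maker-Breaker game, and one may ask how much of this enumeration can be avoided by using the archipelago itself.

\end{document}
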